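\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ga{\gamma}
\def\Om{\Omega}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\MM{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\DD{{\mathcal D}}
\def\SS{{\mathcal S}}
\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\LL{{\mathcal L}}
\def\Xin{X^{\rm in}}
\def\Xout{X^{\rm out}}
\newcommand\assump[1]{{\rm\textbf{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Melnikov chaos for piecewise-smooth systems in any dimension:
passing a saddle which lies on the discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a piecewise-smooth system in $\R^n$,
$$\dot x=f^\pm(x)+\ep g(t,x,\ep),\qquad x\in\Om^\pm,$$
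which for $\ep=0$ has a trajectory homoclinic to a saddle lying on the discontinuity hypersurface. For $n=2$ the Melnikov condition is known to give chaos when there is no sliding near the saddle, and generically not otherwise. For $n\ge3$ the question was open.

We show that the deciding object is a \emph{passage}: a solution of the piecewise-linear approximation which joins the direction of arrival to the direction of departure. Passages of non-zero index yield chaos in every dimension. They may slide, and the perturbation may be aperiodic and need not vanish at the saddle. We also prove converse results. For almost every pair of linearizations, an explicit sign condition is necessary and sufficient for a chaotic pattern with two crossings per loop.

For $n\ge3$ the absence of sliding turns out to be neither necessary nor sufficient. In particular Melnikov's theorem fails for some Lipschitz continuous piecewise-smooth vector fields in $\R^3$.
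\end{abstract}

{\bf Keywords: Melnikov theory, Filippov systems, homoclinic trajectories, sliding, Brouwer degree}

{\bf 2020 AMS Subject Classification: Primary 34A36, 37C29; Secondary 34C28, 37C60.}

\section{Introduction}
This paper is about the chaos created by a small non-autonomous perturbation near a homoclinic trajectory of a piecewise-smooth system in $\R^n$. It is useful to recall first what happens for a smooth system
\begin{equation}\tag{S}
\dot x=f(x)+\ep g(t,x,\ep).
\end{equation}
Let $\ga$ be a non-degenerate trajectory homoclinic to a hyperbolic critical point at the origin, and suppose that the Melnikov function $\MM$ keeps changing sign. Then, for small $\ep>0$, one may prescribe well separated times at which $\MM$ changes sign, and find a solution which follows $\ga$ around each of them and is close to the origin otherwise. This goes back to Melnikov \cite{Me}, to Chow, Hale and Mallet-Paret \cite{CHM} and, in $\R^n$, to Palmer \cite{Pa84}. See \cite{PS} for almost periodic forcing and \cite{BF02} for degenerate zeros.

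Two facts lie behind this theorem. The sign change of $\MM$ allows a solution which leaves the origin to come back. Hyperbolicity allows a solution which has come back to leave again.

Consider now the piecewise-smooth system
\begin{equation}\label{PS}\tag{PS}
\dot x=f^\pm(x)+\ep g(t,x,\ep),\qquad x\in\Om^\pm=\{x\in\Om\mid\pm G(x)>0\},
\end{equation}
and let $\Om^0=\{G=0\}$. If $0\notin\Om^0$ both facts survive, and Battelli and Fe\v ckan \cite{BF11,BF12} obtained chaos in every dimension. If $0\in\Om^0$ the first fact still holds: the homoclinic trajectory persists, as shown by Calamai and Franca \cite{CaFr}. The second may fail. In the plane, Franca and Posp\'\i\v sil \cite{FrPo} found that sliding near the origin generically prevents chaos. When there is no such sliding, Calamai, Franca and Posp\'\i\v sil constructed trajectories chaotic in the future or in the past \cite{CFP1}, and then on the whole line \cite{CFP2}. Their method is planar and requires $g(t,0,\ep)=0$.

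For $n\ge3$ and $0\in\Om^0$, Hua and Liu studied degenerate homoclinic trajectories and periodic solutions \cite{HL1,HL2}, and loops contained in one zone were treated in \cite{CDFP}. For other homoclinic theorems in the piecewise-smooth setting see \cite{BSS}. As far as we know, there is no result on chaos for a loop which leaves the origin in one zone and returns in the other. The planar answer gives little guidance, since for $n\ge3$ almost every system has sliding regions accumulating at the origin.

We approach the problem by magnifying a solution while it goes past the origin. In the limit one sees a solution of the piecewise-linear system $\dot X=f_x^\pm(0)X$. It comes from infinity in the direction along which $\ga$ arrives, and it should go to infinity in the direction along which $\ga$ departs. We call such a solution a \emph{passage}. Passages solve $n$ equations in $n$ unknowns, so they have a Brouwer index, even if they slide. In the smooth case there is exactly one.

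Our results may be summarized in four points.
\begin{description}
\item[1] Passages of non-zero index and sign changes of $\MM$ imply chaos, for every $n$ (Theorem \ref{T1}). No periodicity of $g$ and no non-degeneracy of the zeros of $\MM$ is needed. For periodic forcing we obtain the Bernoulli shift without assuming $g(t,0,\ep)=0$ (Theorem \ref{TB}); this appears to be new in the plane too.
\item[2] The patterns of \cite{CFP1,CFP2} cross $\Om^0$ twice per loop. For almost every pair of linearizations we give an explicit necessary and sufficient condition for such patterns (Theorem \ref{T2}). For $n=2$ it reduces to the absence of sliding.
\item[3] We give obstructions which exclude all solutions with two loops, sliding or not (Theorem \ref{T3}). With one unstable direction they lead to a parity rule (Theorem \ref{T4}).
\item[4] For each $n\ge3$ there are systems with sliding and chaos, systems in which every solution with two loops slides, and continuous systems in which the Melnikov condition holds but no solution makes two loops (Theorem \ref{T5}).
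\end{description}

The boundary value problems along $\ga$ are those of Shilnikov \cite{Sh} and Lin \cite{Lin}. The use of degree theory at degenerate zeros of $\MM$ is taken from \cite{BF02}. Our last example is akin to the discovery of Carmona, Freire, Ponce and Torres \cite{CFPT} that two stable linear systems in $\R^3$, matched continuously, may form an unstable one.

Section \ref{S2} contains the assumptions and the definition of the index, and Section \ref{S3} the statements. In Section \ref{S4} we construct the pieces of trajectory which follow $\ga$. The proofs are completed in Section \ref{S5}, and Section \ref{S6} deals with the Bernoulli shift. A general position argument is left to the appendix.

\section{Preliminary constructions and notation}\label{S2}

Let $\Om\subset\R^n$ be open, $n\ge2$, let $f^\pm\in C^2(\Om,\R^n)$, and let $0$ be a regular value of $G\in C^3(\Om,\R)$. The perturbation $g$ is bounded, uniformly continuous, and Lipschitz in $(x,\ep)$ uniformly in $t$. Solutions are meant in the sense of Filippov \cite{Fi}: they are absolutely continuous and satisfy almost everywhere
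$$\dot x=\theta f^+(x)+(1-\theta)f^-(x)+\ep g(t,x,\ep),$$
where $\theta(t)\in[0,1]$ is measurable, equal to $1$ if $x(t)\in\Om^+$ and to $0$ if $x(t)\in\Om^-$. So sliding is allowed. By (PS$\pm$) we denote the smooth equations $\dot x=f^\pm+\ep g$ on the whole of $\Om$.

\subsubsection*{Notation}
We write $x\cdot y$ for the scalar product, and we set $c=\nabla G(0)$ and $A^\pm=f_x^\pm(0)$. We denote by $E^u$ the unstable space of $A^+$ and by $E^s$ the stable space of $A^-$. The letter $C$ stands for constants independent of $\ep$.

\medskip
The following three hypotheses are always in force.
\begin{description}
\item[\assump{F0}] $0\in\Om^0$ and $f^\pm(0)=0$. The matrices $A^\pm$ are hyperbolic, and each has $k$ eigenvalues with positive real part, $1\le k\le n-1$.
\item[\assump{F1}] $A^+$ has a simple eigenvalue $-\mu<0$, and its other stable eigenvalues have real part less than $-\mu$. $A^-$ has a simple eigenvalue $\la>0$, and its other unstable eigenvalues have real part greater than $\la$. Corresponding eigenvectors $v_s$, $v_u$ satisfy $c\cdot v_u<0<c\cdot v_s$.
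\item[\assump{K}] For $\ep=0$ there is a solution $\ga$ with $\ga(t)\in\Om^\pm$ for $\pm t>0$, with $\nabla G(\ga(0))\cdot f^\pm(\ga(0))>0$, and with
$$\lim_{t\to+\infty}e^{\mu t}\ga(t)=v_s,\qquad \lim_{t\to-\infty}e^{-\la t}\ga(t)=v_u.$$
It is non-degenerate, i.e.\ the spaces $\SS_0$, $\UU_0$ defined below meet only at $0$.
\end{description}
The next one is assumed only where we say so.
\begin{description}
\item[\assump{G}] $g(t,0,\ep)=0$ for all $t$ and $\ep$.
\end{description}

Let $H$ be the tangent space of $\Om^0$ at $\ga(0)$. After a $C^3$ change of variables, tangent to the identity at $0$ and at $\ga(0)$, we may suppose that $\Om^0$ coincides with $c^\perp$ near $0$ and with $\ga(0)+H$ near $\ga(0)$.

Let $\SS$ be the space of initial values of the solutions of $\dot z=f_x^+(\ga(t))z$ bounded for $t\ge0$. Define $\UU$ in the same way with $f^-$ and $t\le0$. These spaces contain $f^+(\ga(0))$ and $f^-(\ga(0))$ respectively, so $\SS_0=\SS\cap H$ and $\UU_0=\UU\cap H$ have dimensions $n-k-1$ and $k-1$. Non-degeneracy is thus automatic if $k=1$ or $k=n-1$. We write
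\begin{equation}\label{split}
H=\SS_0\oplus\UU_0\oplus\R\psi_0,
\end{equation}
with $\psi_0$ a unit vector orthogonal to $\SS_0\oplus\UU_0$. For $\pm t>0$ let $\psi(t)$ solve $\dot\psi=-f_x^\pm(\ga(t))^*\psi$, where $\psi(0^\pm)\in\psi_0+H^\perp$ is orthogonal to $f^\pm(\ga(0))$. Then $\psi(0^+)\perp\SS$ and $\psi(0^-)\perp\UU$, so $\psi$ decays exponentially. The Melnikov function of \cite{CaFr} is
$$\MM(\tau)=\int_{-\infty}^{+\infty}\psi(t)\cdot g(t+\tau,\ga(t),0)\,dt .$$

\subsubsection*{The piecewise-linear system}
Near the origin we compare \eqref{PS} with the Filippov system
\begin{equation}\label{L}\tag{L}
\dot X=A^\pm X,\qquad \pm c\cdot X>0 .
\end{equation}
Time translates and positive multiples of solutions of \eqref{L} are solutions. An \emph{$\eta$-solution} is an absolutely continuous function with
$$|\dot X-\theta A^+X-(1-\theta)A^-X|\le\eta(1+|X|)\quad\text{a.e.},$$
where $\theta(t)\in[0,1]$ is measurable, equal to $1$ if $c\cdot X>\eta$ and to $0$ if $c\cdot X<-\eta$.

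\begin{lemma}\label{closure}
Let $J\ni0$ be an interval. Let $X_m$ be $\eta_m$-solutions, $\eta_m\to0$, whose domains eventually contain each compact subset of $J$, and let $X_m(0)$ be bounded. Then a subsequence converges locally uniformly on $J$ to a solution of \eqref{L}.
\end{lemma}
\begin{proof}
By the lemmas of Gronwall and Ascoli we may suppose that $X_m\to X$ locally uniformly. We may also suppose that $\theta_m\to\theta$ weakly$^*$ in $L^\infty$. Then $\theta=1$ a.e.\ where $c\cdot X>0$ and $\theta=0$ a.e.\ where $c\cdot X<0$, and we pass to the limit in the integrated equation.
\end{proof}

For $p\in E^u$ and $q\in E^s$ set
$$\Xin_p(t)=e^{tA^+}(v_s+p),\qquad \Xout_q(t)=e^{tA^-}(v_u+q).$$
If $(p,q)$ ranges in a bounded set and $R$ is large, then $c\cdot\Xin_p>0$ for $t\le-R$ and $c\cdot\Xout_q<0$ for $t\ge R$. So these functions solve \eqref{L} on those half-lines.

A solution of \eqref{L} on $\R$ is \emph{incoming} if near $-\infty$ it equals some $\Xin_p$ with $p\ne0$. It is \emph{outgoing} if near $+\infty$ it equals some $\Xout_q$ with $q\neq0$. A \emph{passage} with \emph{data} $(p,q)$ is a solution equal to $\Xin_p$ near $-\infty$ and to $\Xout_q$ near $+\infty$. The coefficients $1$ of $v_s$ and $v_u$ are only a normalization: any two positive coefficients can be brought to $1$ by a time translation and a multiplication.

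Let $\OO\subset E^u\times E^s$ be open and bounded. We call it \emph{isolating} if no passage has data on $\partial\OO$. The next lemma follows at once from Lemma \ref{closure}, by contradiction.

\begin{lemma}\label{isol}
Let $\OO$ be isolating. For every large $R$ there is $\eta>0$, locally uniform in $R$, such that no $\eta$-solution on $[-R,R]$ satisfies
$$|X(-R)-\Xin_p(-R)|\le\eta,\qquad |X(R)-\Xout_q(R)|\le\eta$$
with $(p,q)\in\partial\OO$.
\end{lemma}

Fix a Lipschitz function $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\chi_\varrho(X)=\chi(c\cdot X/\varrho)$, and let $\Phi^t_\varrho$ be the flow of $L_\varrho(X)=\chi_\varrho A^+X+(1-\chi_\varrho)A^-X$. Define
$$\DD_{R,\varrho}(p,q)=\Phi_\varrho^{2R}(\Xin_p(-R))-\Xout_q(R).$$
This is a continuous map between spaces of dimension $n$. By Lemma \ref{isol} and homotopy invariance, the Brouwer degree $\deg(\DD_{R,\varrho},\OO,0)$ is defined for large $R$ and small $\varrho>0$, and does not depend on them. We call it the \emph{index} of $\OO$. Our basic condition involves only $A^\pm$ and $c$.
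\begin{description}
\item[\assump{E}] There is an isolating set of non-zero index.
\end{description}

We shall also use the usual invariance of cones.
\begin{lemma}\label{cone}
Let $\R^n=E_1\oplus E_2$ be invariant for $A$, the eigenvalues on $E_1$ having larger real parts than those on $E_2$. There are norms on $E_1$, $E_2$ such that, for each $K>0$ and all small $\eta$, the cone $\{|x_2|\le K|x_1|\}$ is forward invariant for the solutions of $|\dot x-Ax|\le\eta|x|$. If the eigenvalues on $E_1$ have positive real part, non-zero solutions in the cone grow exponentially.
\end{lemma}
\begin{proof}
Choose scalar products with $\langle Ax_1,x_1\rangle\ge m_1|x_1|^2$ and $\langle Ax_2,x_2\rangle\le m_2|x_2|^2$, where $m_1>m_2$, and $m_1>0$ in the last case. Near the boundary of the cone $\frac{d}{dt}\ln(|x_2|/|x_1|)\le m_2-m_1+C_K\eta$. In the cone $\frac d{dt}\ln|x_1|\ge m_1-C_K\eta$.
\end{proof}

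\section{Statement of the main results}\label{S3}

On the Melnikov function we make the weak recurrence assumption of \cite{CFP1}.
\begin{description}
\item[\assump{P1}] There is $\bar c>0$ such that on every half-line $\MM$ takes values greater than $\bar c$ and values less than $-\bar c$.
\end{description}
An interval $[T,T']$ is \emph{admissible} if $\MM(T)$ and $\MM(T')$ have opposite signs and modulus at least $\bar c$. We set $\Theta=1/\la+1/\mu$.

\begin{theorem}\label{T1}
Assume \assump{E} and \assump{P1}. There is $\Lambda_0>0$ such that for every $\Lambda\ge\Lambda_0$ there are $\ep_0,C>0$ with the following property. Let $0<\ep\le\ep_0$. Let $I_j=[T_j,T_j']$ be admissible intervals, indexed by a finite or infinite set of consecutive integers, with
$$T_{j+1}-T_j'\ge\Theta|\ln\ep|-\Lambda .$$
Suppose that
\begin{description}
\item[a)] either \assump{G} holds,
\item[b)] or $j$ runs over $\Z$ and $T'_{j+1}-T_j\le\Theta|\ln\ep|-\Lambda_0$ for all $j$.
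\end{description}
Then there are $\tau_j\in I_j$ and a solution $x$ of \eqref{PS} on $\R$ with
\begin{equation}\label{shadow}
\sup_{t\in\R}\Big|x(t)-\sum_j\ga(t-\tau_j)\Big|\le C\ep .
\end{equation}
Moreover $\sup_j|\MM(\tau_j)|\to0$ as $\ep\to0$, uniformly in the choice of the intervals.
\end{theorem}

In case \textbf{a)} we may discard any of the intervals. So every sequence of symbols $1$ (a loop) and $0$ (a stay near the origin) is realized, as in \cite{CFP1,CFP2}. In case \textbf{b)} the symbols are carried by the timing of the loops, see Section \ref{S6}.

For a passage which crosses $c^\perp$ only once, \assump{E} can be checked directly. Let $\alpha(x)$ be the coefficient of $v_s$ in the spectral decomposition of $x$ for $A^+$, and $\beta(x)$ the coefficient of $v_u$ for $A^-$. Put
$$\VV^+=E^u\oplus\R v_s,\qquad \VV^-=E^s\oplus\R v_u,\qquad \LL=\VV^+\cap\VV^-\cap c^\perp .$$
Counting dimensions gives $\dim\LL\ge1$. For $P\in\LL$ let $y^\pm(t)=c\cdot e^{tA^\pm}P$.
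\begin{description}
\item[\assump{F2$^*$}] $\LL$ is spanned by a vector $P$ such that $\alpha(P)>0$, $\beta(P)>0$, $\dot y^\pm(0)<0$, and
$$y^+(t)>0\ \text{ for }t<0,\qquad y^-(t)<0\ \text{ for }t>0 .$$
\end{description}
We call $(A^+,A^-)$ \emph{generic} if $\LL=\R P$ with $\alpha(P)\beta(P)\ne0$ and all real zeros of $y^\pm$ are simple. Almost every pair is generic, by Lemma \ref{ae}.

To state the converse results, call \emph{$r$-double loop} a solution of \eqref{PS} with $0\le\ep\le r$, defined on an interval $[\tau,\tau']$ of length at least $1/r$, such that
$$|x(t)-\ga(t-\tau)-\ga(t-\tau')|\le r\quad\text{on }[\tau,\tau'].$$
It is \emph{simple} if it meets $\Om^0$ just once in $[\tau+1,\tau'-1]$. We say that there are \emph{no (simple) double loops} if there are none for some $r>0$. A solution in a thin neighborhood of the homoclinic loop follows $\ga$ whenever it is away from the origin. So if there are no double loops, such a solution goes around at most once, and no chaotic pattern exists.

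\begin{theorem}\label{T2}\
\begin{description}
\item[a)] \assump{F2$^*$} implies \assump{E}. In this case the solutions of Theorem \ref{T1} can be chosen to meet $\Om^0$ only at the times $\tau_j$ and once between two consecutive such times, always crossing it transversely.
\item[b)] Assume \assump{G}, and let $(A^+,A^-)$ be generic. If \assump{F2$^*$} fails, there are no simple double loops.
\end{description}
\end{theorem}

\begin{remark}
For $n=2$ we have $\LL=c^\perp$, and $y^\pm$ are sums of two real exponentials. So \assump{F2$^*$} just says that $c\cdot A^+P$ and $c\cdot A^-P$ have the same sign. This is the condition \assump{F2} of \cite{CFP1,CFP2}, which excludes sliding. In general \assump{F2$^*$} asks for crossing only along the line $\LL$, but it adds a condition on two whole half-trajectories.
\end{remark}

We turn to obstructions valid for any number of switchings. A \emph{trap} is a closed set, invariant under multiplication by positive numbers and not containing $v_u$, with the following property: for some $\eta>0$ it is forward invariant for \eqref{L} perturbed by any term of norm at most $\eta|X|$. Finite unions of traps are traps. We also consider the following condition, which always holds if $A^+=A^-$.
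\begin{description}
\item[\assump{R}] System \eqref{L} has no non-zero solution bounded on $\R$, no incoming solution bounded for $t\ge0$, and no outgoing solution bounded for $t\le0$.
\end{description}

\begin{theorem}\label{T3}
Assume \assump{G}. There are no double loops if
\begin{description}
\item[a)] either \assump{R} holds and there is no passage,
\item[b)] or every incoming solution enters the interior of a trap.
\end{description}
\end{theorem}

Thus, under \assump{G} and \assump{R}, a passage is necessary for chaos, and passages of non-zero index are sufficient.

When $k=1$ it is enough to follow \eqref{L} from a single point. Let $E^u=\R w$, suppose $c\cdot w\ne0$, and normalize $c\cdot w=c\cdot v_s$. Then $\Xin_{-w}$ reaches $c^\perp$ at $t=0$, at the point $v_s-w$. We call \emph{separatrix} any of its continuations as a solution of \eqref{L}. A separatrix \emph{escapes on the side $\pm$} if it is unbounded for $t\ge0$ and $\pm c\cdot X(t)>0$ for all large $t$.

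\begin{theorem}\label{T4}
Let $k=1$, $c\cdot w\neq0$, and suppose that every separatrix escapes. Then all of them escape on the same side. If this side is $-$, then \assump{E} holds. If it is $+$ and \assump{G} holds, there are no double loops.
\end{theorem}

In particular, suppose that the separatrix is unbounded and meets $c^\perp$ finitely many times, always crossing it transversely. Then, under \assump{G} and \assump{P1}, \emph{there is a chaotic pattern if and only if the number of crossings is odd}. The case $k=n-1$ follows by reversing time.

\begin{theorem}\label{T5}
For every $n\ge3$ there are systems of each of the following kinds which satisfy \assump{F0}, \assump{F1}, \assump{K}, \assump{G}, with $g$ $1$-periodic and $\MM$ a non-zero sinusoid.
\begin{description}
\item[a)] Sliding regions accumulate at the origin, and \assump{F2$^*$} holds.
\item[b)] \assump{E} holds, and for small $r$ every $r$-double loop slides.
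\item[c)] $f^+=f^-$ on $\Om^0$, so that the vector field is locally Lipschitz, and there are no double loops.
\end{description}
\end{theorem}

\begin{remark}
Some cases remain undecided: those in which passages exist but \assump{E} fails, and those with no passage in which neither \assump{R} nor a trap is available. We prove no converse without \assump{G}.
\end{remark}

\section{Construction of the half-loops}\label{S4}

Let $U(t,s)$ be the transition matrix of $\dot z=f_x^+(\ga(t))z$. Since $f_x^+(\ga(t))\to A^+$, this equation has an exponential dichotomy on $[0,\infty)$, see \cite{Co,Pa84}. That is, there are complementary invariant projections $\Pi^s(t)$, $\Pi^u(t)$ and $C_0,\nu>0$ with
$$\|U(t,s)\Pi^s(s)\|+\|U(s,t)\Pi^u(t)\|\le C_0e^{-\nu(t-s)},\qquad t\ge s\ge0 .$$
The range of $\Pi^s(0)$ is $\SS$, and $\Pi^u(t)$ tends to the spectral projection onto $E^u$. The range of $\Pi^u(0)$ may be any complement of $\SS$. As $\SS+H=\R^n$, we take it inside $H$.

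On $(-\infty,0]$ we do the same with $f^-$, using the same letters and taking the range of $\Pi^s(0)$ inside $H$. Then
\begin{align*}
m^+(\tau)&=-\int_0^{\infty}U(0,s)\Pi^u(s)\,g(\tau+s,\ga(s),0)\,ds,\\
m^-(\tau)&=\int_{-\infty}^0U(0,s)\Pi^s(s)\,g(\tau+s,\ga(s),0)\,ds
\end{align*}
are bounded functions with values in $H$. On $H$ the vectors $\psi_0$ and $\psi(0^\pm)$ define the same functional, while $\psi(0^+)\perp\SS$ and $\psi(0^-)\perp\UU$. Hence
\begin{equation}\label{mM}
\psi_0\cdot(m^-(\tau)-m^+(\tau))=\MM(\tau).
\end{equation}
We fix $\rho>1$ so that the components of $m^-(\tau)-m^+(\tau)$ in $\SS_0$ and $\UU_0$, see \eqref{split}, always have norm at most $\rho-1$.

\begin{lemma}\label{half}
There is $C_1>0$ such that the following holds for each $K>0$ and all small $\ep$. Let $\tau\in\R$, $\xi\in\SS_0$, $|\xi|\le\rho$.
\begin{description}
\item[i)] {\rm(PS$+$)} has a solution $x^s$ on $[\tau,\infty)$ with $x^s(\tau)\in\Om^0$ and
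$$|x^s(t)-\ga(t-\tau)|\le C_1\ep,\qquad x^s(\tau)=\ga(0)+\ep(\xi+m^+(\tau))+O(\ep^2).$$
\item[ii)] For $T>0$ and $d\in E^u$, $|d|\le K\ep$, {\rm(PS$+$)} has a solution $x^+$ on $[\tau,\tau+T]$ with $x^+(\tau)\in\Om^0$, such that $u(t)=x^+(\tau+t)-x^s(\tau+t)$ satisfies
$$\sup|u|\le2C_0|d|,\qquad |u(0)|+|u(T)-d|\le o(1)|d| .$$
Here $o(1)\to0$ as $\ep\to0$ and $T\to\infty$, uniformly in the other data.
\end{description}
These solutions depend continuously on $\tau,\xi,T,d$.
\end{lemma}
\begin{proof}
The function $x(\tau+t)=\ga(t)+z(t)$ solves (PS$+$) if $\dot z=f_x^+(\ga)z+h(t,z)$, where
$$h(t,z)=f^+(\ga+z)-f^+(\ga)-f_x^+(\ga)z+\ep g(\tau+t,\ga+z,\ep).$$
On balls of radius $O(\ep)$, the function $h$ equals $\ep g(\tau+t,\ga,0)+O(\ep^2)$ and has Lipschitz constant $O(\ep)$ in $z$. For $0<T\le\infty$ the operators
$$(\mathcal K_Th)(t)=\int_0^tU(t,s)\Pi^s(s)h(s)\,ds-\int_t^TU(t,s)\Pi^u(s)h(s)\,ds$$
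are uniformly bounded in the supremum norm. So
$$z=\ep U(\cdot,0)\xi+\mathcal K_\infty h(\cdot,z)$$
is solved by contraction in a ball of radius $C_1\ep$. At $t=0$ the right side lies in $H$ and equals $\ep(\xi+m^+(\tau))+O(\ep^2)$. This gives \textbf{i)}.

With this $z$, the equation
$$u=U(\cdot,T)\Pi^u(T)d+\mathcal K_T[h(\cdot,z+u)-h(\cdot,z)]$$
is solved by contraction in the ball of radius $2C_0|d|$, and its last term is $O(\ep|d|)$. We have $u(0)\in H$, $\|U(0,T)\Pi^u(T)\|\le C_0e^{-\nu T}$, and $\Pi^u(T)d=d+o(1)|d|$. This gives \textbf{ii)}. Continuity follows from the uniformity of the contractions.
\end{proof}

Reversing time we obtain solutions of (PS$-$). The solution $x^u$ on $(-\infty,\tau]$ depends on $\zeta\in\UU_0$, $|\zeta|\le\rho$, and
$$x^u(\tau)=\ga(0)+\ep(\zeta+m^-(\tau))+O(\ep^2).$$
The solution $x^-$ on $[\tau-T,\tau]$ depends also on $d\in E^s$.

The next lemma finds the time $s$ and the scale $\delta$ at which an arriving and a departing half-loop have to be joined.

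\begin{lemma}\label{scale}
For every small $\eta_1>0$ there are $\Lambda_0$ and an arbitrarily large $t_1$ such that the following holds for each $\Lambda$ and all small $\ep$. Let $x^s$ have data $(\tau,\xi)$ and $x^u$ have data $(\tau',\zeta)$, with $\tau'-\tau\ge\Theta|\ln\ep|-\Lambda$. Assume either \textbf{a)} \assump{G}, or \textbf{b)} $\tau'-\tau\le\Theta|\ln\ep|-\Lambda_0$. Then there are positive functions $a,b$ and a time $s$ with $a(s)=b(s)=:\delta$ such that
\begin{equation}\label{ab}
\begin{aligned}
|x^s-av_s|&\le\eta_1a,&\quad|\dot a/a+\mu|&\le\eta_1&&\text{on }[\tau+t_1,s],\\
|x^u-bv_u|&\le\eta_1b,&|\dot b/b-\la|&\le\eta_1&&\text{on }[s,\tau'-t_1],
\end{aligned}
\end{equation}
\begin{equation}\label{delta}
\delta\le C\ep,\qquad \ep\sup_t|g(t,0,\ep)|\le\eta_1\delta .
\end{equation}
Both $s$ and $\delta$ are continuous in the data, and $s-\tau$ and $\tau'-s$ tend to infinity uniformly as $\ep\to0$. In case \textbf{a)} the estimates \eqref{ab} hold on the whole half-lines $t\ge\tau+t_1$ and $t\le\tau'-t_1$.
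\end{lemma}
\begin{proof}
In case \textbf{b)} take $a(t)=e^{-\mu(t-\tau)}$ and $b(t)=e^{\la(t-\tau')}$. Then $\delta=e^{-(\tau'-\tau)/\Theta}$ lies between $e^{\Lambda_0/\Theta}\ep$ and $e^{\Lambda/\Theta}\ep$. All claims follow from \assump{K} and Lemma \ref{half} \textbf{i)}, if $t_1$ and $\Lambda_0$ are large.

In case \textbf{a)} take $a=\alpha(x^s)$ and $b=\beta(x^u)$. For $t\ge\tau+t_1$ we have
\begin{equation}\label{rel}
|\dot x^s-A^+x^s|\le C(e^{-\mu t_1}+\ep)|x^s| .
\end{equation}
Take $t_1$ large and then $\ep$ small. By \assump{K}, $x^s(\tau+t_1)$ is close to $e^{-\mu t_1}v_s$, relative to its size. By \eqref{rel}, $x^s$ never vanishes afterwards.

We apply Lemma \ref{cone} twice. With $E_1=\VV^+$ and $K$ small, it shows that the strongly stable component of $x^s$ stays relatively small. With $E_1=E^u$ and $K$ large, it shows that the unstable component stays relatively small, since otherwise $x^s$ would be unbounded. By continuity $a$ stays positive, and the first line of \eqref{ab} follows from \eqref{rel}. The second line is symmetric.

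On $[\tau+t_1,\tau'-t_1]$ the ratio $a/b$ is strictly decreasing. For small $\ep$ it is greater than $1$ at the left end and less than $1$ at the right end. So $s$ exists, is unique, and is continuous in the data. Further
$$\delta\le C\min\{e^{-\mu(s-\tau)},e^{-\la(\tau'-s)}\}+C\ep\le Ce^{-(\tau'-\tau)/\Theta}+C\ep\le C\ep .$$
Since $\dot a/a$ and $\dot b/b$ are bounded, this forces $s-\tau\to\infty$ and $\tau'-s\to\infty$.
\end{proof}

\section{Proof of the main results}\label{S5}

We first describe the plan. To prove Theorem \ref{T1} we take finitely many loops, each made of two half-loops, and we connect consecutive loops by short pieces near the origin. The mismatch near $\ga(0)$ is governed by $\MM$ at the scale $\ep$. The mismatch near the origin is governed by \eqref{L} at the scale $\delta$. The two are almost independent, so the degree of the whole problem is a product. For the converse results we magnify a double loop near the origin.

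\subsection{Construction of the chaotic pattern}\label{S51}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\emph{Step 1: constants.} Let $\OO$ be as in \assump{E}. Fix $R$ so large that Lemma \ref{isol} applies and, on $\overline\OO$,
\begin{equation}\label{Rlarge}
8C_0|c|\,|e^{-RA^+}p|\le c\cdot v_s,\qquad 8C_0|c|\,|e^{RA^-}q|\le|c\cdot v_u| .
\end{equation}
Let $\eta\le1$ be given by Lemma \ref{isol}. By Gronwall's lemma there is $B$ such that every $1$-solution which at time $-R$ is within distance $1$ of $\Xin_p(-R)$, with $(p,q)\in\overline\OO$, has norm less than $B$ up to time $R$. Take $\eta_1$ small in terms of $R$, $\eta$ and the system, and let $t_1$, $\Lambda_0$ be given by Lemma \ref{scale}. Finally fix $\Lambda$, and let $\ep$ be small. None of these choices depends on the intervals or on their number.

\emph{Step 2: half-loops.} Consider $N$ intervals $I_1,\dots,I_N$. The unknowns are
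$$\tau_j\in I_j,\quad \xi_j\in\SS_0,\quad\zeta_j\in\UU_0,\quad|\xi_j|,|\zeta_j|\le\rho\qquad(1\le j\le N),$$
and $(p_j,q_j)\in\overline\OO$ for $1\le j<N$. Let $x_j^s$ and $x_j^u$ have data $(\tau_j,\xi_j)$ and $(\tau_j,\zeta_j)$. Lemma \ref{scale}, applied to $x_j^s$ and $x^u_{j+1}$, gives $s_j$ and $\delta_j$. Using Lemma \ref{half} \textbf{ii)} and \eqref{delta}, define
\begin{align*}
&x_j^+\ \text{ on }[\tau_j,s_j-R],&&\text{with }d=\delta_je^{-RA^+}p_j,\\
&x_{j+1}^-\ \text{ on }[s_j+R,\tau_{j+1}],&&\text{with }d=\delta_je^{RA^-}q_j .
\end{align*}
At the two ends put $x_1^-=x_1^u$ and $x_N^+=x_N^s$.

These pieces lie in the correct zones. For $j<N$ and $\tau_j+t_1\le t\le s_j-R$ we have $a(t)\ge\delta_j$, so \eqref{ab} and \eqref{Rlarge} give
$$c\cdot x_j^+(t)\ge a(t)\,(c\cdot v_s-|c|\eta_1)-\tfrac14\delta_j\,c\cdot v_s\ge\tfrac12a(t)\,c\cdot v_s>0 .$$
On $[\tau_j,\tau_j+t_1]$ the piece starts on $\Om^0$ and is $C^1$ close to $\ga(\cdot-\tau_j)$, so by \assump{K} it lies in $\Om^+$ for $t>\tau_j$. The same argument applies to $x_{j+1}^-$ and, in case \textbf{a)}, to the two end pieces. Hence all these pieces solve \eqref{PS}.

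By \eqref{ab}, $a(s_j-R)/\delta_j$ lies between $e^{(\mu-\eta_1)R}$ and $e^{(\mu+\eta_1)R}$, and similarly for $b$. With Lemma \ref{half} \textbf{ii)} this yields
\begin{equation}\label{ends}
\Big|\frac{x_j^+(s_j-R)}{\delta_j}-\Xin_{p_j}(-R)\Big|\le\eta,\qquad
\Big|\frac{x_{j+1}^-(s_j+R)}{\delta_j}-\Xout_{q_j}(R)\Big|\le\eta .
\end{equation}
The same lemma and $|d|\le C\ep$ give, uniformly as $\ep\to0$,
\begin{equation}\label{jump}
\mathcal J_j:=\frac{x_j^-(\tau_j)-x_j^+(\tau_j)}{\ep}=\zeta_j-\xi_j+m^-(\tau_j)-m^+(\tau_j)+o(1)\in H .
\end{equation}

\emph{Step 3: the degree.} Let $0<\varrho\le\eta$. In the variable $X(t)=x(s_j+t)/\delta_j$, replace the Filippov weight in \eqref{PS} by $\chi_\varrho(X)$. We get $\dot X=L_\varrho(X)+e_j(t,X)$, where $e_j$ is locally Lipschitz in $X$. For $|X|\le B$, \eqref{delta} gives
$$|e_j|\le C\delta_jB^2+C\ep B+\eta_1\le\eta .$$
For $\sigma\in[0,1]$ let $X_j^\sigma$ solve $\dot X=L_\varrho(X)+\sigma e_j(t,X)$ with
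$$X_j^\sigma(-R)=\sigma\,x_j^+(s_j-R)/\delta_j+(1-\sigma)\Xin_{p_j}(-R).$$
By the choice of $B$ it is an $\eta$-solution on all of $[-R,R]$. Put
\begin{align*}
\DD_j^\sigma&=X_j^\sigma(R)-\sigma\,x^-_{j+1}(s_j+R)/\delta_j-(1-\sigma)\Xout_{q_j}(R),\\
\mathcal J_j^\sigma&=\sigma\mathcal J_j+(1-\sigma)\big(\zeta_j-\xi_j+\MM(\tau_j)\psi_0\big).
\end{align*}
Together these form a continuous homotopy of maps between spaces of dimension $N(n-1)+(N-1)n$.

The homotopy has no zero on the boundary of the domain of the unknowns:
\begin{itemize}
\item if $(p_j,q_j)\in\partial\OO$, then $\DD_j^\sigma\ne0$ by \eqref{ends} and Lemma \ref{isol};
\item if $|\xi_j|=\rho$ or $|\zeta_j|=\rho$, the component of $\mathcal J_j^\sigma$ in $\SS_0$, respectively $\UU_0$, is non-zero by \eqref{jump} and the choice of $\rho$;
\item if $\tau_j\in\partial I_j$, then $\psi_0\cdot\mathcal J_j^\sigma=\MM(\tau_j)+o(1)\ne0$ by \eqref{mM}.
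\end{itemize}
For $\sigma=0$ the map is a Cartesian product. It has $N-1$ factors $\DD_{R,\varrho}$, of non-zero degree by \assump{E}. It has $N$ factors $\zeta-\xi+\MM(\tau)\psi_0$, of degree $\pm1$ since $I_j$ is admissible. Hence the map has a zero for $\sigma=1$.

\emph{Step 4: limits.} Let $\varrho\to0$, with $\ep$ and $N$ fixed. Along a subsequence the zeros converge. As in Lemma \ref{closure}, the pieces $\delta_jX_j^1(\cdot-s_j)$ converge to Filippov solutions of \eqref{PS}. All pieces now match. They form a solution $x$ on $[\tau_1,\tau_N]$, and on $\R$ in case \textbf{a)}. From $\mathcal J_j=0$ we get $\MM(\tau_j)=o(1)$.

On the half-loops $|x(t)-\ga(t-\tau_j)|\le C\ep$, and on the short pieces $|x|\le B\delta_j\le C\ep$. Also $|\ga(s_j-\tau_j)|\le|x_j^s(s_j)|+C_1\ep\le C\ep$. So, by \assump{K},
$$|\ga(t-\tau_j)|\le C\ep e^{-\mu(t-s_j)}\quad\text{for }t\ge s_j-R,$$
and there is a symmetric bound for $t\le s_{j-1}+R$. Summing over $j$ gives \eqref{shadow} on the domain of $x$, with $C$ independent of $N$.

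For infinitely many intervals, exhaust the index set by finite blocks. By a diagonal argument each $\tau_j$ converges and the solutions converge locally uniformly along a subsequence. The limit is a solution on $\R$ and satisfies \eqref{shadow}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} a)}]
Multiply $P$ by a positive number so that $\alpha(P)^\la\beta(P)^\mu=1$. For $Y\in\VV^+\cap c^\perp$ and $Z\in\VV^-\cap c^\perp$, both near $P$, set
\begin{align*}
t^+(Y)&=-\mu^{-1}\ln\alpha(Y),&p(Y)&=e^{-t^+(Y)A^+}Y-v_s\in E^u,\\
t^-(Z)&=\la^{-1}\ln\beta(Z),&q(Z)&=e^{-t^-(Z)A^-}Z-v_u\in E^s .
\end{align*}
Then $t^+(P)=t^-(P)$. The function $\Xin_{p(Y)}$ meets $c^\perp$ transversely at the point $Y$ at time $t^+(Y)$. By the implicit function theorem $Y$ is a smooth function of $p$, so $Y\mapsto p$ is a local diffeomorphism. The same holds for $Z\mapsto q$.

Fix $R$ large. By \assump{F2$^*$}, for $Y$ near $P$ the solution of \eqref{L} starting from $\Xin_{p(Y)}(-R)$ is unique on $[-R,R]$ and meets $c^\perp$ only at $Y$. By Lemma \ref{closure}, as $\varrho\to0$ the map $\DD_{R,\varrho}$ converges uniformly near $(p(P),q(P))$ to
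$$F(t^+(Y),Y)-F(t^-(Z),Z),\qquad F(t,Y)=e^{(R-t)A^-}Y .$$
This limit vanishes at $Y=Z=P$. Since $c\cdot A^-P\ne0$, the map $F$ is a local diffeomorphism from $\R\times c^\perp$ to $\R^n$. So a vector $(Y',Z')$ in the kernel of the derivative satisfies $Y'=Z'$ and $dt^+(Y')=dt^-(Z')$. The first equality gives $Y'=Z'=rP$ for some $r$, because $\LL=\R P$. The second then reads $-r/\mu=r/\la$, so $r=0$. Thus the zero is non-degenerate. A small neighborhood $\OO$ of it is isolating, has index $\pm1$, and carries a single passage.

Use this $\OO$ in the proof of Theorem \ref{T1}, with $\eta$ small. By Lemma \ref{closure} the rescaled short pieces are uniformly close to the passage. So they come near $c^\perp$ only in a small neighborhood of $P$, where both rescaled fields point into $\{c\cdot X<0\}$. Hence each of them crosses exactly once, transversely.
\end{proof}

\subsection{Obstructions to chaos}

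Assume \assump{G}, and let $x_m$ be $r_m$-double loops on $[\tau_m,\tau_m']$, with $r_m\to0$. Put
$$l_m=\frac{|\ln r_m|}{4\max\{\la,\mu\}},\qquad J_m=[\tau_m+l_m,\tau'_m-l_m].$$
Then $\sup_{J_m}|x_m|\to0$. By \assump{G}, on $J_m$ the function $x_m$ solves \eqref{L} up to a term of norm at most $\eta_m|x_m|$, with $\eta_m\to0$. By \assump{K}, the direction of $x_m$ tends uniformly to that of $v_s$ during the first $l_m$ units of time in $J_m$, and to that of $v_u$ during the last $l_m$. By Gronwall's lemma $x_m$ does not vanish on $J_m$.

Let $t_m\in J_m$ be at distance at least $l_m$ from both ends. By Lemma \ref{closure}, a subsequence of $x_m(t_m+\cdot)/|x_m(t_m)|$ converges to a solution $X$ of \eqref{L} on $\R$, with $|X(0)|=1$. We call it a \emph{limit at $t_m$}.

\begin{lemma}\label{limit}
If $x_m\in\Om^+$ in $J_m$ before $t_m$, then $X(0)\in\VV^+$ and $X(t)=e^{tA^+}X(0)$ for $t\le0$. If $x_m\in\Om^-$ in $J_m$ after $t_m$, then $X(0)\in\VV^-$ and $X(t)=e^{tA^-}X(0)$ for $t\ge0$.
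\end{lemma}
\begin{proof}
Before $t_m$ we have $|\dot x_m-A^+x_m|\le\eta_m|x_m|$, which gives the formula for $X$. Apply Lemma \ref{cone} with $E_1=\VV^+$ and any $K>0$. For large $m$, $x_m$ is in the cone at the left end of $J_m$, hence also at $t_m$. As $K$ is arbitrary, $X(0)\in\VV^+$. The second part follows by reversing time.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2} b)}]
Suppose that there is a sequence $x_m$ of simple double loops as above, and let $t_m$ be the time at which $x_m$ meets $\Om^0$. By Lemma \ref{limit}, $P=X(0)$ is a non-zero vector of $\LL$, with $y^+\ge0$ for $t\le0$ and $y^-\le0$ for $t\ge0$. All zeros of $y^\pm$ are simple, so these inequalities are strict for $t\ne0$, and $\dot y^\pm(0)<0$. As $t\to-\infty$ we have $e^{\mu t}y^+(t)\to\alpha(P)\,c\cdot v_s\ne0$, so $\alpha(P)>0$. Likewise $\beta(P)>0$. Thus \assump{F2$^*$} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
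Suppose that there is a sequence $x_m$ as above. Fix thin closed circular cones around the rays of $v_s$ and $v_u$. We require $c\cdot x>0$ and $\alpha(x)>0$ on the first, and $c\cdot x<0$ and $\beta(x)>0$ on the second, except at $0$. Let $t_m$ be the first time in $J_m$ at which $x_m$ is on the boundary of the first cone. Let $t'_m>t_m$ be the last time at which it is on the boundary of the second.

Let $X$ and $X'$ be limits at $t_m$ and $t_m'$. By Lemma \ref{limit}, $X(0)\in\VV^+$. Moreover $\alpha(X(0))>0$ and $X(0)$ is not parallel to $v_s$. So $X$ is a positive multiple of an incoming solution. In the same way $X'$ is a positive multiple of an outgoing one.

In case \textbf{b)}, $X(t_0)$ is interior to a trap for some $t_0$. For large $m$, $x_m(t_m+t_0)$ is in the trap, and $x_m$ remains there until the end of $J_m$. Since the trap is closed, it contains $v_u$, a contradiction.

In case \textbf{a)}, suppose first that $t'_m-t_m$ is bounded along a subsequence. Then $X'$ is a multiple of a translate of $X$, and after normalization we have a passage, which is excluded. So $t_m'-t_m\to\infty$. Let $t_m''$ be a point where $|x_m|$ is maximal on $[t_m,t_m']$. By \assump{R}, $X$ is unbounded for $t\ge0$. Hence $|x_m(t''_m)|/|x_m(t_m)|\to\infty$, and therefore $t_m''-t_m\to\infty$. Using $X'$ we find $t_m'-t''_m\to\infty$. A limit at $t_m''$ is then a non-zero solution bounded on $\R$, against \assump{R}.
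\end{proof}

\subsection{One unstable direction}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $A^+w=\la^+w$. The transformation
\begin{equation}\label{sym}
X\mapsto e^{\mu h}X(\cdot+h),\qquad h\in\R,
\end{equation}
preserves incoming solutions and multiplies $p$ by $e^{(\mu+\la^+)h}$. So, up to \eqref{sym}, an incoming solution is either a separatrix or $\Xin_w$. The latter stays in $\{c\cdot X>0\}$ and its direction tends to that of $w$.

Since $k=1$, Lemma \ref{cone} gives thin closed cones $\mathcal C^+$ and $\mathcal C^-$, around the rays of $w$ and $v_u$, which are forward invariant under small relative perturbations of \eqref{L}. Apart from the origin they lie in opposite open half-spaces, and $\mathcal C^+$ is a trap. A separatrix which escapes on the side $\pm$ has a non-zero unstable component for $A^\pm$, so it enters the interior of $\mathcal C^\pm$.

The set of separatrices is compact by Lemma \ref{closure}. Hence at some common time all of them are in $(\mathcal C^+\cup\mathcal C^-)\setminus\{0\}$. The set reached at a given time by the Filippov solutions through a given point is connected (Kneser's theorem, see \cite[\S7]{Fi}). So they are all in the same cone. If this is $\mathcal C^+$, Theorem \ref{T3} \textbf{b)} applies.

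Suppose that it is $\mathcal C^-$. From the common time on, every separatrix equals $e^{tA^-}(\beta v_u+q)$, with $(\beta,q)$ in a compact subset of $(0,\infty)\times E^s$. The transformation \eqref{sym} multiplies $\beta$ by $e^{(\mu+\la)h}$. So we can choose $0<r_1<r_2$ and $\rho'>1$ such that every incoming solution with $p=-rw$, $r\in[r_1,r_2]$, has this form from a common time on, with
$$|q|<\rho'-1,\qquad \beta<\tfrac12\ \text{ if }r=r_1,\qquad\beta>2\ \text{ if }r=r_2 .$$
Then $\OO=\{-rw\mid r_1<r<r_2\}\times\{|q|<\rho'\}$ is isolating. Fix $R$ large and write
$$e^{-RA^-}\DD_{R,\varrho}(-rw,q)=(\beta_\varrho(r)-1)v_u+q_\varrho(r)-q,\qquad q_\varrho(r)\in E^s.$$
By Lemma \ref{closure}, for small $\varrho$ we have $|q_\varrho|<\rho'$ and $\beta_\varrho(r_1)<1<\beta_\varrho(r_2)$. Hence the index of $\OO$ is $\pm1$.
\end{proof}

\subsection{Examples}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
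We take $k=1$ and $G(x)=c\cdot x$.

First we check that any $A^\pm$ satisfying \assump{F0} and \assump{F1} can be realized. Rescaling the eigenvectors, choose a smooth embedded curve $\ga$ which inside the ball of radius $2$ consists of the two arcs $e^{\la t}v_u$ and $e^{-\mu t}v_s$, and which crosses $c^\perp$ once, transversely, at $t=0$. Let $h$ be a smooth field with $h(\ga)=\dot\ga$ where $|\ga|\ge1$. Let $\phi$ be a smooth function equal to $1$ on the unit ball and supported in the ball of radius $2$. Then
$$f^\pm(x)=\phi(x)A^\pm x+(1-\phi(x))h(x)$$
satisfies \assump{K}, because $\UU_0=\{0\}$. If $A^+=A^-$ on $c^\perp$, then $f^+=f^-$ there. Let $g=\cos(2\pi t)\phi_1(x)\psi(1)$, where $\phi_1\ge0$ is a bump function with small support around $\ga(1)$. Then \assump{G} holds and $\MM$ is a non-zero sinusoid.

It remains to choose $A^\pm$ and $c$. We do so for $n=3$. For $n>3$ we add uncoupled equations $\dot x_i=-3x_i$, which do not affect the separatrix.

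\textbf{a)} Take $A^+=A^-=\operatorname{diag}(1,-1,-2)$ and $c=(1,1,1)$. Then $P=(-1,1,0)$ and $y^\pm=e^{-t}-e^t$, so \assump{F2$^*$} holds. This condition is open, since the signs of $y^\pm$ at infinity are fixed by $\alpha(P)$ and $\beta(P)$. Perturb $A^-$ so that the linear forms $c\cdot A^+x$ and $c\cdot A^-x$ become independent on $c^\perp$. Then they have opposite signs on open sectors of $c^\perp$, which are sliding regions.

\textbf{c)} Let $c=(1,0,0)$, and let $A^\pm$ be given by
$$\dot x_1=x_2-a_1^\pm x_1,\qquad \dot x_2=x_3-a_2^\pm x_1,\qquad\dot x_3=-a_3^\pm x_1 ,$$
where the characteristic polynomials $\pi^\pm(z)=z^3+a_1^\pm z^2+a_2^\pm z+a_3^\pm$ are
$$\pi^+=(z-5)(z+1)(z+2),\qquad\pi^-=(z-1)\big((z+1)^2+\omega^2\big).$$
The two matrices agree on $c^\perp$. Associate with $x$ the polynomial $Q(z)=x_1z^2+x_2z+x_3$. Then $\dot Q=zQ-x_1\pi^\pm$, so within each zone
\begin{equation}\label{x1}
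x_1(t)=\sum_{\pi^\pm(z)=0}\frac{Q|_{t=0}(z)}{(\pi^\pm)'(z)}\,e^{zt}.
\end{equation}
The eigenvector for a root $z_0$ corresponds to $\pi^\pm/(z-z_0)$. It has $x_1\ne0$, so \assump{F1} holds. The vector $v_s-w$ is a positive multiple of $(z-5)(z+2)-(z+1)(z+2)$. So, up to a positive factor, the separatrix enters $x_1<0$ at $P=(0,-1,-2)$.

In the zone $x_1<0$, with $u=\omega x_1$ and the time $\vartheta=\omega t$, the equations read
$$u'=x_2-u/\omega,\qquad x_2'=x_3/\omega-(1-\omega^{-2})u,\qquad x_3'=(1+\omega^{-2})u .$$
As $\omega\to\infty$ the solution tends to $(u,x_2,x_3)=(-\sin\vartheta,-\cos\vartheta,\cos\vartheta-3)$, in $C^1$ on bounded intervals. So for large $\omega$ the separatrix crosses back into $x_1>0$ near $(0,1,-4)$.

For $Q=z-4$ the coefficients of $e^{5t},e^{-t},e^{-2t}$ in \eqref{x1} are $\frac1{42},\frac56,-\frac67$. For large $\omega$ the first two remain positive. Hence, after the second crossing, $e^{2t}x_1(t)$ increases from $0$ and $x_1(t)\to+\infty$. The separatrix escapes on the side $+$, and Theorem \ref{T4} shows that there are no double loops.

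\textbf{b)} Keep $c$, $A^+$ and $P$ as in \textbf{c)}, so that $c\cdot A^+P=-1$. For a small $\kappa>0$ use the coordinates $y_1=x_1$, $y_2=x_3-(2+\kappa)x_2$, $y_3=x_2$, in which $P=(0,\kappa,-1)$. Define $A^-$ by
$$\dot y_1=y_2,\qquad\dot y_2=y_3,\qquad\dot y_3=2y_1+y_2-2y_3 .$$
Its eigenvalues are $1,-1,-2$, and \assump{F1} holds. At $P$ both fields point towards $c^\perp$, so the separatrix slides. While it slides the Filippov weight is $O(y_2)$, whence $\dot y_2=y_3+O(y_2)$ is close to $-1$. After a time $O(\kappa)$ it reaches a point with $y_1=y_2=0>y_3$, and there it has to enter $y_1<0$. From then on $y_1$ is a negative multiple of the convolution $e^t*e^{-t}*e^{-2t}$ on $[0,\infty)$, which is positive and unbounded. So the separatrix is unique and escapes on the side $-$, and \assump{E} holds by Theorem \ref{T4}.

Finally take any sequence of $r_m$-double loops with $r_m\to0$. By the proof of Theorem \ref{T3}, a rescaled subsequence converges to an incoming solution which does not enter the interior of the trap $\mathcal C^+$. Up to \eqref{sym} this is the separatrix. A solution uniformly close to its sliding segment, where both fields point towards $c^\perp$, must itself slide.
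\end{proof}

\section{Semi-conjugacy with the Bernoulli shift}\label{S6}

Filippov solutions need not be unique, so we let time act by translation on the space of solutions, with the topology of locally uniform convergence. Hypothesis \assump{G} is not assumed here.

\begin{theorem}\label{TB}
Assume \assump{E}. Let $g$ be $1$-periodic in $t$ and let $\MM$ take both signs. For every small $\ep>0$ there are an integer $m=\Theta|\ln\ep|+O(1)$ and a compact set $\aleph$ of solutions of \eqref{PS} with the following properties.
\begin{description}
\item[i)] The solutions in $\aleph$ stay within $C\ep$ of $\ga(\R)\cup\{0\}$, and $\aleph$ is invariant under the translation by $m$.
\item[ii)] A continuous map of $\aleph$ onto $\{0,1\}^\Z$ semi-conjugates this translation with the Bernoulli shift. In particular its topological entropy is at least $\ln2$.
\item[iii)] If \assump{F2$^*$} holds, the map $x\mapsto x(0)$ conjugates the translation on $\aleph$ with the $m$-th iterate of the period map on a compact invariant set.
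\end{description}
\end{theorem}
\begin{proof}
For a suitable $\bar c$, \assump{P1} holds and there is an admissible interval $I$ of length less than $1$. Let $m$ be the integer part of $\Theta|\ln\ep|-\Lambda_0-3$. For $\mathrm e\in\{0,1\}^\Z$ the intervals $I_j=I+jm+2\mathrm e_j$ satisfy the hypotheses of Theorem \ref{T1} \textbf{b)} with $\Lambda=\Lambda_0+7$. Choose a solution for each $\mathrm e$. Let $\aleph$ be the closure of the set of all their translates by multiples of $m$. It is a compact invariant set of solutions, and each $x\in\aleph$ satisfies \eqref{shadow} with $\tau_j\in I+jm+2\mathrm e_j$ for some $\mathrm e$. This gives \textbf{i)}.

Since $\inf_{|t|\ge1}|\ga(t)-\ga(0)|>0$, and the intervals $I$ and $I+2$ are at distance more than $1$, the sequence $\mathrm e$ is determined by $x$ when $\ep$ is small. The map $x\mapsto\mathrm e$ has closed graph, so it is continuous. It is onto, and it carries the translation by $m$ to the shift. This gives \textbf{ii)}.

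Under \assump{F2$^*$}, choose the solutions as in Theorem \ref{T2} \textbf{a)}. Here $\ep\le\delta_j\le C\ep$. So they keep a uniform distance from $\Om^0$, except near $\ga(0)$ and near the points $\delta_jP$, where both fields cross $\Om^0$ in the same direction, uniformly in $t$. The same is true of their limits. Each $x\in\aleph$ is therefore determined by $x(0)$, and \textbf{iii)} follows by compactness.
\end{proof}

\appendix
\section{Generic pairs of linearizations}

\begin{lemma}\label{ae}
Fix $c$ and $k$. In the open set of pairs $(A^+,A^-)$ allowed by \assump{F0} and \assump{F1}, Lebesgue almost every pair is generic.
\end{lemma}
\begin{proof}
The flags $E^u\subset\VV^+$ and $E^s\subset\VV^-$ have dimensions $(k,k+1)$ and $(n-k,n-k+1)$. Conjugate $A^+$ and $A^-$ by independent invertible matrices. For almost every choice, the two flags and $c^\perp$ are in general position. Then $\dim\LL=1$, while $E^u\cap\VV^-\cap c^\perp$ and $\VV^+\cap E^s\cap c^\perp$ are trivial. Conjugation preserves Lebesgue measure, so by Fubini's theorem almost every pair has $\LL=\R P$ with $\alpha(P)\beta(P)\ne0$.

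Now vary $\mu$, keeping $A^-$, the spectral subspaces of $A^+$ and the rest of $A^+$ fixed. Then $P$ does not change, and $y^+(t)=Ke^{-\mu t}+h(t)$, with $K\ne0$ and $h$ independent of $\mu$. For $t\ne0$ we have $\partial_\mu y^+\ne0$. By Sard's theorem, for almost every $\mu$ all zeros $t\ne0$ of $y^+$ are simple. The zero $t=0$ is simple for all but one value of $\mu$. The same argument with $\la$ applies to $y^-$, and Fubini's theorem concludes the proof.
\end{proof}

\end{document}
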